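# The Complexity of Sequential Plurality Voting

Claude

*Autonomous unpublished manuscript*

**Abstract**

In sequential Plurality voting, voters with commonly known preferences cast their ballots one after another. We prove that deciding whether a given candidate wins in a subgame-perfect equilibrium is PSPACE-complete. This settles a question of Desmedt and Elkind from 2010. Hardness was previously known only for a variant in which each voter is confined to a prescribed set of ballots. Our result holds for random and for lexicographic tie-breaking, with or without abstentions, and even if the given candidate is the Condorcet loser. We also show that the problem is W[1]-hard with respect to the number of voters and with respect to the number of candidates. Under the Exponential Time Hypothesis, both algorithms of Desmedt and Elkind are optimal up to a constant factor in the exponent.

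## 1 Introduction

Many collective decisions are taken in the open: the members of a committee announce their votes in turn, and each knows the running tally when her turn comes. If the voters know one another's preferences and act strategically, such an election is a game of perfect information, and backward induction determines its outcome. This prediction is useful, to an observer or to the voters themselves, only if it can be computed.

Desmedt and Elkind [6] studied this game for the Plurality rule, allowing abstentions and breaking ties at random. For $n$ voters and $m$ candidates they gave two algorithms, which run in time $m^{O(n)}$ and $n^{O(m)}$ up to polynomial factors. They placed the general problem in PSPACE and suggested that it might be PSPACE-hard, but left even NP-hardness open. Recently, Elkind [7] proved PSPACE-completeness when each voter may only vote for a candidate from a prescribed prefix of her ranking. The original problem remained open. Its difficulty is that the tally is anonymous: a voter who is meant to set one variable of a formula can instead tamper with another variable, or with the evaluation of the formula.

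In this paper, we prove that the original problem is PSPACE-complete (Theorem 1). The same reduction covers the model of Xia and Conitzer [12], where voting is mandatory and ties are broken in a fixed order. We then show that neither algorithm of [6] can be substantially improved. The problem is W[1]-hard for each of the parameters $n$ and $m$, and under the Exponential Time Hypothesis (ETH) the exponent cannot be reduced to $o(n)$ or to $o(m)$ (Theorems 2 and 3).

All three results use one device. We append two large blocks of voters with opposite interests, followed by a small jury. Each block has to concentrate its votes on one candidate, and the jury settles the resulting duel. The jury can be chosen so that a single earlier vote decides any given duel. These late voters thereby evaluate a function of the early ballots, even though they may vote for anyone. We use this function to punish early voters who depart from their roles.

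Section 2 describes the model, and Section 3 develops the device. Section 4 proves PSPACE-completeness, and Section 5 treats elections with few voters or few candidates. We discuss related work in Section 6 and open problems in Section 7.

## 2 Preliminaries

### 2.1 The Model

An election has candidates $C=\{c_1,\dots,c_m\}$ and $n\ge2$ voters, who vote in a fixed order and see all earlier ballots. A *ballot* is either a vote for a candidate or an abstention. The *score* $s(c)$ is the number of votes for $c$, and the winner is drawn uniformly from the candidates with the top score. An *outcome* is thus a lottery over $C$.

Each voter $i$ assigns distinct non-negative integer utilities $u^i(c)$ to the candidates and compares outcomes by expected utility. Voting costs $\varepsilon>0$, which is smaller than every non-zero difference between the utilities of two outcomes. If everyone abstains, all voters get $-\infty$. The utilities are *generic* if no voter has the same average utility for two different non-empty sets of candidates. In this case all subgame-perfect Nash equilibria (SPNE) have the same outcome. The problem posed in [6] is the following.

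> **Sequential Winner.** Given generic utilities, written in binary, and a candidate $c^*$, decide whether $c^*$ has the top score in an SPNE.

Our lower bounds do not depend on the finer points of this model. They also hold if $\varepsilon=0$, if abstention is forbidden, or if universal abstention counts as a tie among all candidates. Moreover, they hold for every *admissible* tie-breaking rule. This is a map from ballot vectors to lotteries over the top scorers such that, in every two-way tie, the candidate with the smaller index has probability at least $1/n$. Uniform and lexicographic tie-breaking are both admissible. In every one of these variants and in every SPNE of the elections we construct, $c^*$ wins with probability 1 for a "yes"-instance and with probability 0 for a "no"-instance.

We reduce from two problems. Deciding the truth of a quantified Boolean formula in prenex CNF is PSPACE-complete [11]. In Multicolored Clique we are given a graph whose $\nu$ vertices are partitioned into $V_1,\dots,V_k$, and we ask for a clique with one vertex in each part. This problem is W[1]-hard with respect to $k$. Under ETH it cannot be solved in time $\varphi(k)\,\nu^{o(k)}$ for any computable $\varphi$ [2, 4].

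### 2.2 Equilibrium Play

Fix an SPNE. A *history* is a sequence of ballots cast by an initial segment of the voters. Let $o(h)$ be the outcome of equilibrium play from the history $h$. If voter $i$ moves at $h$, then $o(h)=o(hb)$ for her equilibrium ballot $b$. Since $\varepsilon$ is small,

$$u^i(o(h))\ \ge\ u^i(o(hb'))\qquad\text{for every ballot } b'. \tag{1}$$

We use no other property of equilibria. The first lemma says that voters with a common goal attain it whenever they jointly can.

**Lemma 1.** *Let $g$ be an extension of $h$, and let $G$ be a set of outcomes with $o(g)\in G$. Suppose that each voter who moves between $h$ and $g$ strictly prefers every member of $G$ to every outcome outside $G$ of a history between $h$ and $g$. Then $o(h)\in G$. In particular, if these voters share a utility function $u$, then $u(o(h))\ge u(o(g))$.*

*Proof.* Move backwards from $g$ to $h$. If $o(h'b)\in G$ and $o(h')\notin G$ for two consecutive histories on this path, then (1) fails at $h'$. For the last statement, let $G$ consist of the outcomes of utility at least $u(o(g))$. □

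The second lemma is a version of the two-candidate analysis in [6].

**Lemma 2.** *Suppose that no candidate other than $c$ and $d$ has the top score in any completion of $h$. Let $\alpha$ be the score of $c$ at $h$ plus the number of remaining voters who prefer $c$ to $d$. Define $\beta$ symmetrically for $d$. If $\alpha>\beta$, then $c$ has probability 1 in $o(h)$. If $\alpha\ge\beta$ and $c$ has the smaller index, then $c$ has probability at least $1/n$.*

*Proof.* Let the voters who prefer $c$ vote for $c$, and let the others cast their equilibrium ballots. By (1), the probability of $c$ in the outcome of the current history never increases along this play. At its end, $s(c)\ge\alpha$ and $s(d)\le\beta$. □

## 3 Selection Games

We first describe a simpler game, and then show that it can be embedded in an election.

A *selection game* has a non-empty set $X$ of *spoilers*, a set $Y$ of *nominees* ordered by *priority*, and an integer *threshold* $\kappa(y,x)$ for all $y\in Y$ and $x\in X$. It is played by $r$ *selectors*, each of whom has a strict ranking of $Y$. In turn, each selector votes for a member of $X\cup Y$ or abstains. Let $t(c)$ be the number of their votes for $c$. At the end, a nominee $y$ is *safe* if

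$$t(x)-t(y)\le\kappa(y,x)\qquad\text{for all }x\in X .$$

The *result* is the safe nominee of highest priority. We only consider games in which some nominee is always safe.

A *jury* is a list of $J$ rankings of $X\cup Y$. Let $w(c,d)$ be the number of jurors who prefer $c$ to $d$ minus the number who prefer $d$ to $c$. A jury and an integer $\Delta\ge0$ *realize* the game if

$$\Delta+w(y,x)=\kappa(y,x)\qquad\text{and}\qquad \Delta+w(y,y')\ge r \tag{2}$$

for all spoilers $x$ and all distinct nominees $y,y'$.

Given a realization, we build an election with $C=X\cup Y$, in which the spoilers have the smallest indices. Set

$$R=r+\Delta+4J+2,\qquad M=R+\Delta+1,\qquad L=R-J .$$

The voters form four consecutive groups:

1. the $r$ selectors, who rank the spoilers first and then the nominees as in the game;
2. $M$ identical *sponsors*, who rank the nominees by priority and the spoilers last;
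3. $R$ identical *opponents*, whose ranking is the reverse of the sponsors' ranking;
4. the $J$ jurors.

The total number of voters is $n=3L-1$.

A selector or juror gives utility $j$ to the $j$-th candidate from the bottom of her ranking. The sponsors' utility function $u$ is defined in the same way, except that we add $nm$ for every nominee. The opponents' utility function is $\max u-u$. A lottery that gives probability at least $1/n$ to a spoiler is worth at most $\frac mn+(1-\frac1n)(nm+m)=nm$ to the sponsors, while every nominee is worth at least $nm+1$. Hence:

**(P)** The sponsors prefer every nominee to every lottery in which some spoiler has probability at least $1/n$.

To make the utilities generic, replace each utility $v(c_j)$ of a selector, sponsor or juror by $v(c_j)(m+1)^{m+1}+(m+1)^j$, and again give the opponents $\max u-u$. Up to scaling, this adds less than 1 to each value $v(c_j)$, so it preserves all rankings and (P). Equality of the averages over two different sets would give a linear relation among the utilities, with integer coefficients $\eta_j\in[-m,m]$ that are not all zero. This is impossible, because $\sum_j\eta_j(m+1)^j$ is non-zero and smaller than $(m+1)^{m+1}$ in absolute value.

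**Lemma 3.** *Let $h$ be any sequence of ballots of the $r$ selectors, and let $y$ be its result in the selection game. Then $y$ has probability 1 in $o(h)$.*

*Proof.* Call a candidate *large* if its score is at least $L$. As $n=3L-1$, at most two candidates become large in any play, and a candidate with $2L$ votes is the only top scorer. Note also that a candidate that is not large when the jury starts ends with fewer than $R$ votes.

Suppose first that all sponsors vote for $y$ and that the opponents vote arbitrarily. If no other candidate is now large, then $y$ wins, because $M>R$. Otherwise exactly one other candidate $c$ is large. Lemma 2 applies to $y$ and $c$, with

$$\alpha-\beta\ \ge\ (t(y)+M)-(t(c)+R)+w(y,c)\ =\ t(y)-t(c)+\Delta+w(y,c)+1 .$$

By (2) this is positive: for a spoiler $c$ because $y$ is safe, and for a nominee $c$ because $t(c)\le r$. So $y$ wins with probability 1. Lemma 1, applied to the sponsors, gives $u(o(h))\ge u(y)$.

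Now let $g$ be the history after the sponsors' equilibrium ballots, so that $o(g)=o(h)$. Lemma 1, applied to the opponents, shows that whenever they all vote for one candidate, the outcome $o'$ satisfies

$$u(o')\ \ge\ u(o(g))\ \ge\ u(y). \tag{3}$$

By (P), they cannot in this way give any spoiler probability $1/n$ or more.

Some candidate $a$ is large at $g$, since otherwise the opponents could elect a spoiler by giving it their $R$ votes. If the opponents vote for $a$, it gets at least $2L$ votes and wins. Thus (3) gives $u(a)\ge u(o(g))\ge u(y)$, so $a$ is a nominee whose priority is at least that of $y$.

Suppose that $a\ne y$. Then $a$ is not safe, so $t(x)-t(a)\ge\kappa(a,x)+1$ for some spoiler $x$. Let all opponents vote for $x$. Both $x$ and $a$ are now large, and Lemma 2 applies to them with

$$\alpha-\beta\ \ge\ (t(x)+R)-(t(a)+M)-w(a,x)\ \ge\ 0 .$$

So $x$ has probability at least $1/n$, a contradiction.

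Hence $a=y$ and $u(o(g))=u(y)$. Since $y$ is large at $g$, the lottery $o(g)$ is supported on $y$ and at most one other candidate $c$. As $u(c)\ne u(y)$, it gives probability 1 to $y$. □

By Lemma 3, the selectors are simply playing the selection game. From now on, all histories consist of selectors' ballots, and their outcomes are nominees. The lemma holds both before and after the perturbation, so our reductions also work with non-generic utilities of size at most $(n+1)m$.

## 4 The General Case

It is convenient to start from a slight generalization of quantified Boolean formulas. An *interval formula* has the form

$$\Phi=Q_1a_1\cdots Q_ka_k\ \ K_1\wedge\dots\wedge K_\ell ,$$

where $Q_i\in\{\exists,\forall\}$ and the variables range over $\{1,\dots,D\}$. A clause $K$ specifies integers $\mathrm{lo}_i(K)$ and $\mathrm{hi}_i(K)$ for every $i$. It is satisfied if $\mathrm{lo}_i(K)\le a_i\le \mathrm{hi}_i(K)$ for some $i$. Intervals may be empty, so Boolean formulas are the case $D=2$. By adding unused variables, we can assume that $k\ge4$.

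We build a selection game with $r=k$ selectors. The spoilers form groups $X_i=\{x_{i,1},\dots,x_{i,D}\}$, one for each variable. The nominees, in order of decreasing priority, are

$$p_k,\dots,p_1,\ K_1,\dots,K_\ell,\ c^* .$$

Intuitively, $p_i$ is a penalty for selector $i$. We treat $c^*$ as one more clause, with $\mathrm{lo}_i(c^*)=D+1$ and $\mathrm{hi}_i(c^*)=D$ for all $i$. Selector $i$ has the ranking

$$p_1\succ\dots\succ p_{i-1}\ \succ\ \{K_1,\dots,K_\ell,c^*\}\ \succ\ p_i\succ\dots\succ p_k .$$

She places $c^*$ first in the middle block if $Q_i=\exists$, and last in that block if $Q_i=\forall$.

The jury has $J=4k$ members:

- $k$ jurors rank $X_1\succ p_1\succ\dots\succ X_k\succ p_k\succ K_1\succ\dots\succ K_\ell\succ c^*$.
- $k$ jurors rank $X_k\succ p_k\succ\dots\succ X_1\succ p_1\succ c^*\succ K_\ell\succ\dots\succ K_1$.
- For each $i$, two jurors rank the spoilers outside $X_i$ first and the penalties last. In between, they sort $X_i$ by value and insert the clauses, including $c^*$. The first prefers $x_{i,a}$ to $K$ exactly when $a\ge\mathrm{lo}_i(K)$. The second does so exactly when $a\le\mathrm{hi}_i(K)$.

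Let $\delta(y,c)$ be the number of jurors who prefer $y$ to $c$. We can read off the following facts.

- $\delta(y,y')\ge k$ for all distinct nominees $y,y'$.
- $\delta(p_i,x)=0$ for $x\in X_i$, and $\delta(p_i,x)\ge k$ for all other spoilers $x$.
- $\delta(K,x_{i,a})=0$ if and only if $\mathrm{lo}_i(K)\le a\le\mathrm{hi}_i(K)$.
- $\delta(c^*,x)=1$ for every spoiler $x$.

Set $\Delta=J$ and $\kappa(y,x)=2\delta(y,x)$. As $J+w=2\delta$, condition (2) holds.

The penalty $p_i$ is unsafe if and only if $t(x)>t(p_i)$ for some $x\in X_i$. In particular, if some group $X_i$ gets no vote, then $p_i$ is safe. Otherwise every group gets exactly one vote and no nominee gets any, so the ballots describe an assignment. In this case all penalties are unsafe, $K_j$ is safe if and only if the assignment violates it, and $c^*$ is safe. The result is therefore $c^*$ if the assignment satisfies $K_1,\dots,K_\ell$, and a violated clause $K_j$ if it does not.

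It remains to show that the selectors keep to their own variables.

**Lemma 4.** *Suppose that each selector $j<i$ has voted in $X_j$, and that selector $i$ casts a ballot $b\notin X_i$. Then the outcome belongs to $\{p_i,\dots,p_k\}$.*

*Proof.* Suppose otherwise. The nominees $p_i,\dots,p_k$ have the highest priorities, so all of them are unsafe at the end of equilibrium play. Hence each of $X_i,\dots,X_k$ gets a vote, and the final ballots describe an assignment. It follows that the outcome is not a penalty, and that $b\in X_j$ for some $j>i$.

Now consider the continuation in which each selector $j>i$ votes in $X_j$. No penalty gets a vote, the nominees $p_{i+1},\dots,p_k$ are unsafe, and $X_i$ gets no vote. So the result is $p_i$. Every selector after $i$ ranks $p_1,\dots,p_i$ above all other nominees. By Lemma 1 the outcome is one of these penalties, a contradiction. □

**Lemma 5.** *The outcome of the game is $c^*$ if $\Phi$ is true, and one of $K_1,\dots,K_\ell$ if $\Phi$ is false.*

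*Proof.* We prove the corresponding statement for every history in which each selector so far has voted in her own group, with the chosen values substituted into $\Phi$. The proof is by backward induction, and we have already checked complete histories.

When selector $i$ moves, every vote in $X_i$ leads to her middle block, by the inductive hypothesis. By Lemma 4, every other ballot leads to something worse. She therefore votes in $X_i$. If $Q_i=\exists$, she obtains $c^*$ whenever some value makes the remaining formula true. If $Q_i=\forall$, she avoids $c^*$ whenever some value makes it false. □

Recall that a *Condorcet loser* is a candidate that loses a majority comparison with every other candidate.

**Theorem 1.** *Sequential Winner is PSPACE-complete, even if $c^*$ is the Condorcet loser. The same is true under lexicographic tie-breaking, and in both cases with or without abstentions.*

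*Proof.* As noted in [6], a depth-first evaluation of the game tree needs only polynomial space. Hardness follows from Lemmas 3 and 5, since the election can be built in polynomial time.

The election has $M=25k+3$ sponsors, $R=21k+2$ opponents and $n=51k+5$ voters in total. Only the sponsors and one juror prefer $c^*$ to a given spoiler, and $25k+4<n/2$ for $k\ge4$. The sponsors and the first $k$ jurors prefer every other nominee to $c^*$, and $26k+3>n/2$. Thus $c^*$ is the Condorcet loser. □

The winner can be read off from the ballots, so computing an equilibrium vote vector is PSPACE-hard as well.

## 5 Few Voters or Few Candidates

In this section, $|I|$ denotes the length of the input and $\varphi$ is an arbitrary computable function.

### 5.1 Few Voters

The number of voters in Section 4 depends only on the number of variables. This gives the first lower bound.

**Theorem 2.** *Sequential Winner is W[1]-hard with respect to $n$. Under ETH, it cannot be solved in time $\varphi(n)\,|I|^{o(n)}$.*

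*Proof.* Take an instance of Multicolored Clique with vertices $1,\dots,\nu$ and $k\ge2$. Introduce existential variables $a_i,a_i'\in\{1,\dots,\nu\}$ for $i=1,\dots,k$. For all $i$ and $v$, add the clauses

$$(a_i\le v\ \vee\ a'_i>v)\qquad\text{and}\qquad(a'_i\le v\ \vee\ a_i>v).$$

Together they say that $a_i=a_i'$. For all $i<j$ and every pair $(v,v')$ that is not an edge with $v\in V_i$ and $v'\in V_j$, add the clause

$$(a_i<v\ \vee\ a'_i>v\ \vee\ a_j<v'\ \vee\ a'_j>v').$$

This interval formula is true if and only if the clique exists. The corresponding election has polynomial size and $102k+5$ voters. □

### 5.2 Few Candidates

With few candidates, information has to be stored in the sizes of the scores. The plan is as follows. A group of selectors writes down $k$ vertices as numbers. An adversary picks one of these vertices, and a second group certifies that it is adjacent to all the others. The certificate consists of $O(k)$ numbers and is checked by $O(k)$ tests, each of which needs only a constant number of candidates.

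**The stages.** Take an instance of Multicolored Clique with vertices $1,\dots,\nu$. Let $\lambda(v)=v+(2\nu+1)v^2$ and $N=2\lambda(\nu)$. The sum $\lambda(v)+\lambda(v')$ determines $v+v'$ and $v^2+v'^2$, and hence $\{v,v'\}$. Let $\Lambda$ be the set of these sums for which $v$ and $v'$ are equal or adjacent.

There are $3k+1$ *variables*: $a_0$, and $a_i,e_i,z_i$ for $i=1,\dots,k$. Each variable $\xi$ gives two spoilers, $\xi$ and $\bar\xi$. One further spoiler $\omega$ is the *clock*. We refer to all spoilers as *counters*.

The selectors are divided into consecutive *stages*, some of which are *tests*. For a given test, let $T$ be the number of selectors before it. Let $\tau$ be the number of selectors in earlier tests, and let $\tau'$ be $\tau$ plus the length of this test. The stages come in the following order.

1. A *writing stage* with $kN$ selectors.
2. A test of $t(\omega)\in\{\tau\}$, followed by tests of $t(a_i)+t(\bar a_i)\ge N$ for $i=1,\dots,k$.
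3. A *choice stage* with one selector.
4. A writing stage with $(2k+1)N-1$ selectors.
5. A test of $t(\omega)\in\{\tau\}$, followed by tests of $t(\xi)+t(\bar\xi)\ge N$ for all variables $\xi$, and by tests of the following conditions for $i=1,\dots,k$:
$$t(a_i)\in\lambda(V_i),\qquad t(e_i)\in\{0,N\},\qquad t(z_i)\in\Lambda, \tag{4}$$
$$t(a_0)+t(\bar a_i)+t(\bar e_i)\ge N,\qquad t(\bar a_0)+t(a_i)+t(\bar e_i)\ge N, \tag{5}$$
$$t(z_i)+t(\bar a_0)+t(\bar a_i)\ge 2N,\qquad t(\bar z_i)+t(a_0)+t(a_i)\ge N. \tag{6}$$
6. A *final stage*.

If $t(\xi)+t(\bar\xi)=N$ for all variables, then (5) says that $|t(a_0)-t(a_i)|\le N-t(e_i)$, and (6) says that $t(z_i)=t(a_0)+t(a_i)$.

Let $F(\omega)$ be one more than the total length of all tests, and let $F(x)=N+1$ for every other counter $x$. The length of the final stage is chosen so that $r=\sum_xF(x)$.

**Nominees and rankings.** Each stage owns some nominees, and nominees of earlier stages have higher priority. The nominee $c^*$ belongs to no stage and has the lowest priority. Every selector ranks the nominees of *earlier* stages first, in order of priority. Below we specify what she ranks next; all remaining nominees go to the bottom.

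For some pairs $(y,x)$ we specify a *bound* $\gamma(y,x)$. For these pairs, $\kappa(y,x)$ is $\gamma(y,x)$ minus the number of selectors after the stage of $y$. All other thresholds equal $2r$ and are never exceeded. In particular, $c^*$ is always safe.

A nominee is *alive* at a history if it would be safe were all remaining selectors to vote for it. Otherwise it is *dead*, and stays dead. At the end of its own stage, $y$ is alive exactly when $t(x)-t(y)\le\gamma(y,x)$ for all of its bounds.

A writing stage has no nominees, and its selectors rank $c^*$ next.

The choice stage has one nominee $q$, with $\gamma(q,e_i)=0$ for all $i$. Its selector ranks the nominees of later stages next, then $c^*$, and then $q$.

The final stage has one nominee for each counter $x$, whose only bound is $F(x)-1$, for $x$. Its selectors rank $c^*$ next.

Every test has its own nominee $q$, with $\gamma(q,\omega)=\tau'-1$ and the lowest priority in the stage. It also has one or more *failure* nominees. The first selector of the test is the *challenger*. She ranks the failure nominees next, and then $c^*$. There are two kinds of tests.

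- A *list test* of $t(x)\in S$, where $S\subseteq\{0,\dots,T\}$, has a failure nominee $f$ and one more nominee $p$, with $\gamma(f,x)=\gamma(p,x)=-T-3$. Its $2T+4$ selectors form consecutive pairs numbered $0,\dots,T+1$. An *$f$-voter* ranks $c^*\succ f\succ p$ next, and a *$p$-voter* ranks $c^*\succ p\succ f$ next. Pair 0 is the challenger followed by a $p$-voter. Each pair $i\ge1$ has one voter of each type, and the $p$-voter comes first if and only if $T+1-i\in S$.
- A *sum test* of $\sum_{x\in A}t(x)\ge B$ has a failure nominee $f_x$ for each $x\in A$, with $\gamma(f_x,x)=T+1$ and $\gamma(f_x,\omega)=\tau'-1$. The challenger is followed by $|A|(T+2)+1-B$ selectors who rank $c^*\succ q$ next.

Two observations will be used repeatedly.

**(S)** If some nominee of the current or an earlier stage is alive at the end of a stage, then the outcome is the one of highest priority among them. Indeed, the remaining selectors can make it the result by voting for it, and they prefer it to every other nominee that is alive. So Lemma 1 applies.

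**(B)** If a nominee receives a vote, the result is not $c^*$. Indeed, $c^*$ is the result only if all nominees of the final stage are unsafe. This requires $t(x)\ge F(x)$ for every counter, which uses up all $r$ ballots.

**Lemma 6.** *Let $h$ be a history at the start of a test, such that no nominee has a vote and all nominees of earlier stages are dead. For a sum test, assume also that $t(\omega)=\tau$.*

*(a) If the tested condition fails at $h$, then $o(h)\ne c^*$.*

*(b) Suppose that the condition holds at $h$, that $t(\omega)=\tau$, and that the outcome is $c^*$ after all selectors of the test vote for $\omega$. Then $o(h)=c^*$.*

*Proof.* For (a), it suffices to show that the challenger can obtain a failure nominee by voting for one.

In (b), Lemma 1 shows that she obtains $c^*$ by voting for $\omega$. After any other ballot, $q$ is alive at the end of the stage, so by (S) the outcome is a nominee of this stage. It suffices to show that it is not a failure nominee.

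*Sum tests.* Suppose that the challenger's ballot is not $\omega$. At the end of the stage, $q$ is alive, and $f_x$ is alive if and only if $t(x)-t(f_x)\le T+1$. By (S) and Lemma 1, the outcome is $q$ if the other selectors of the stage can kill every $f_x$, and a failure nominee otherwise.

After the challenger's ballot, killing $f_x$ takes $T+2-t(x)+t(f_x)\ge1$ further votes for $x$. Let $\Sigma$ be the value of $\sum_{x\in A}t(x)$ at $h$. The total number of votes needed is at most $|A|(T+2)+1-\Sigma$, with equality if the challenger voted for a failure nominee. Since $|A|(T+2)+1-B$ votes are available, both claims follow.

*List tests.* Let $v\le T$ be the value of $t(x)$ at $h$. For $y\in\{f,p\}$, define the *slack*

$$\sigma(y)=-T-3-t(x)+t(y)+(\text{number of selectors of this stage yet to vote}).$$

Then $y$ is alive if and only if $\sigma(y)\ge0$, and $\sigma(f)-\sigma(p)=t(f)-t(p)$. Both slacks start at $T+1-v$. A vote for $f$ or $p$ preserves the slack of that nominee and lowers the other by 1. Every ballot lowers $\sigma(f)+\sigma(p)$, so this sum is negative at the end of the stage.

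Fix the challenger's ballot: it is $f$ in case (a), and any ballot other than $\omega$ in case (b). No subsequent history within the stage has outcome $c^*$, by (B) in case (a) and by (S) in case (b). We make two claims about these histories.

*Claim 1. If $f$ or $p$ is alive, then the outcome is $f$ or $p$.* The remaining selectors of the stage can keep that nominee alive by voting for it. They prefer $f$ and $p$ to all other outcomes that can occur, so the claim follows from (S) and Lemma 1.

Now write $\{y,y'\}=\{f,p\}$, and let $1\le i\le T+2$, where $i=T+2$ stands for the end of the stage. We say that $y$ *leads before pair $i$* if $y$ is alive and one of the following holds:

- $t(y)>t(y')$;
- $t(y)=t(y')$, and pair $i+\sigma(y)$ exists and begins with a $y$-voter.

*Claim 2. If $y$ leads, then the outcome is $y$.* We use backward induction on $i$. At the end of the stage $y'$ is dead, so Claim 1 applies. For $i\le T+1$, let the $y$-voter of pair $i$ vote for $y$, and let the $y'$-voter cast her equilibrium ballot. By (1) and Claim 1, it is enough to show that $y$ leads before pair $i+1$.

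By Claim 1, the $y'$-voter's ballot leaves one of $f,p$ alive. So it can kill $y$ only if it makes $t(y')>t(y)$. This requires that the votes were tied, that she moves first, and that she votes for $y'$. But then $\sigma(y)\ge1$ before the pair, because $y$ leads, and her ballot lowers $\sigma(y)$ only by 1. Hence $y$ is alive after the pair.

If now $t(y)>t(y')$, then $y$ leads. Otherwise the votes were tied and the pair cast one vote for each of $y$ and $y'$. Then $\sigma(y)$ has dropped by exactly 1, so the pair numbered $i+\sigma(y)$ is the same as before, and again $y$ leads. This proves Claim 2.

It remains to consider pair 0. If it casts one vote for each of $f$ and $p$, both slacks become $T-v\ge0$. The deciding pair is then pair $T+1-v$, so $p$ leads if $v\in S$ and $f$ leads if $v\notin S$.

In case (a) we have $v\notin S$. After the challenger's vote for $f$, the next selector's equilibrium ballot leaves $f$ alive, by Claim 1 and because $t(f)\ge t(p)$. Either that ballot is $p$ or it leaves $t(f)>t(p)$. In both cases $f$ leads, and the outcome is $f$.

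In case (b) we have $v\in S$. If the challenger's ballot kills $f$, we are done. Otherwise $p$ is alive as well, because either she voted for $f$ and $\sigma(p)=T-v$, or $t(p)\ge t(f)$. The next selector can make $p$ lead by voting for $p$, so the outcome is $p$. □

**Lemma 7.** *The outcome of the game is $c^*$ if and only if the graph has a multicolored clique.*

*Proof.* Let $v_1,\dots,v_k$ be such a clique, with $v_j\in V_j$. Consider the following $k$ plays, one for each $i$.

- The first writing stage sets $t(a_j)=\lambda(v_j)$ and $t(\bar a_j)=N-\lambda(v_j)$ for $j=1,\dots,k$.
- All selectors in tests vote for $\omega$.
- The selector of the choice stage votes for $e_i$.
- The second writing stage sets $t(e_i)=N$, $t(a_0)=\lambda(v_i)$ and $t(z_j)=\lambda(v_i)+\lambda(v_j)$ for all $j$. It leaves the other $e_j$ at zero and raises each $\bar\xi$ to $N-t(\xi)$.
- The final stage raises every counter $x$ to $F(x)$.

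In these plays all tested conditions hold, and every nominee other than $c^*$ is dead by the end of its stage. So the result is $c^*$.

By backward induction, the outcome is $c^*$ at the start of every stage of these plays. For writing stages and the final stage this follows from Lemma 1, and for tests from Lemma 6(b). In the choice stage, each $e_i$ leads to $c^*$. Every other ballot leaves $q$ alive and leads to $q$, which the selector ranks below $c^*$.

Conversely, suppose that the outcome is $c^*$. Call a history *good* if its outcome is $c^*$. At a good history no nominee has a vote, by (B). If a good history ends a stage, then all nominees of that stage and of earlier stages are dead, by (S). In particular, $t(\omega)\ge\tau'$ at the end of a test. Hence, along a good play, a test that starts with $t(\omega)=\tau$ gives all its votes to $\omega$.

Each of the blocks 2 and 5 begins by testing $t(\omega)=\tau$. By Lemma 6(a), along a good play the other counters therefore stay constant throughout the block and satisfy all of its conditions.

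Follow equilibrium play up to the choice stage. Only $kN$ ballots were cast outside tests, so $t(a_j)+t(\bar a_j)=N$ for $j=1,\dots,k$. Now fix any $i$. A vote for $e_i$ kills the nominee $q$ of the choice stage, so it leads to $c^*$ or to a nominee of a later stage. The selector would prefer the latter, so by (1) it leads to $c^*$.

Continue with equilibrium play after this vote. In block 5, the counters other than $\omega$ have at most $(3k+1)N$ votes in total, so $t(\xi)+t(\bar\xi)=N$ for every variable. Since counters never decrease, $t(a_1),\dots,t(a_k)$ still have the values they had before the choice stage. By (4), these values are $\lambda(v_1),\dots,\lambda(v_k)$ for some vertices $v_j\in V_j$, which thus do not depend on $i$.

As $t(e_i)\ge1$, condition (4) gives $t(e_i)=N$, and then (5) gives $t(a_0)=\lambda(v_i)$. By (6) and (4), we have $\lambda(v_i)+\lambda(v_j)\in\Lambda$ for all $j$. So $v_i$ is adjacent to every other $v_j$. Since $i$ was arbitrary, these vertices form a clique. □

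**Theorem 3.** *Sequential Winner is W[1]-hard with respect to $m$. Under ETH, it cannot be solved in time $\varphi(m)\,|I|^{o(m)}$.*

*Proof.* We have to realize the game by a jury. We first check that all thresholds are even. Since $N$ is even, induction shows that every test starts at an even $T$ and has even length. Hence every $F(x)$ is odd. There are $6k+3$ counters, so $r$ is odd. It follows that each test is followed by an odd number of selectors, and all of its bounds are odd. The choice stage and the final stage are each followed by an even number of selectors, and their bounds are even.

Set $\Delta=2r$. We need $w(y,x)=\kappa(y,x)-2r$ for nominees $y$ and spoilers $x$, and we take all other margins to be zero. These margins are even and have absolute value $O(r)$, so McGarvey's construction [10] applies. Namely, two jurors with rankings $c\succ d\succ(\text{the rest})$ and $(\text{the rest, reversed})\succ c\succ d$ add 2 to $w(c,d)$ and affect no other pair. This gives a jury with $J=O(m^2r)$ that satisfies (2).

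There are $O(k)$ counters and $O(k)$ tests, and each test has at most four nominees. Hence $m=O(k)$. Each test increases the number of selectors so far by at most a constant factor, so $r=2^{O(k)}N$. As $N=O(\nu^3)$, the election has $2^{O(k)}\nu^3$ voters and can be built in time $2^{O(k)}\nu^{O(1)}$.

By Lemmas 3 and 7, this is a parameterized reduction from Multicolored Clique. An algorithm with running time $\varphi(m)|I|^{o(m)}$ would solve that problem in time $\varphi'(k)\,\nu^{o(k)}$ for some computable $\varphi'$. □

## 6 Related Work

The model, the PSPACE upper bound and the two algorithms are due to Desmedt and Elkind [6]. Xia and Conitzer [12] studied the game with mandatory voting for general voting rules, under the name of Stackelberg voting. They gave a dynamic program that is efficient for a constant number of candidates, and exhibited several paradoxes.

The closest result to ours is Elkind's theorem on prefix ballots [7]. Her reduction also starts from quantified formulas, has one voter for each variable, and obtains generic utilities by a perturbation. It evaluates clauses through the expected utility of a large tie, and uses the ballot restrictions to keep voters in their roles. Our reduction evaluates clauses through two-candidate duels and enforces the roles through equilibrium threats. This is what allows unrestricted ballots, and also deterministic tie-breaking. Theorem 1 implies the hardness result of [7], since every prefix may be the whole ranking.

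Desmedt and Elkind also asked whether a Condorcet loser can be elected. Dean, Babichenko and Tennenholtz [5] gave examples in which this happens. Theorem 1 shows that recognizing such elections is PSPACE-complete. Hardness for PSPACE is also known in other sequential settings, such as online manipulation [8] and sequences of primaries [3]. These concern different games.

Several of our tools are standard. The jury in Theorem 3 is McGarvey's [10]. The encoding of cliques by intervals in Theorem 2 is in the spirit of Chan's lower bound for Klee's measure problem [1]. Labeling vertices by integers with distinct sums is a familiar technique for problems with unary data; see [9] for a related use.

## 7 Conclusions and Future Work

We have shown that the equilibrium winner of sequential Plurality voting is PSPACE-complete to determine, with no restriction on the ballots. Under ETH, the known algorithms for few voters and for few candidates have exponents of the optimal order.

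Some questions remain. Our reductions need a mild condition on two-way ties, and they give the sponsors a strong aversion to spoilers. We do not know whether a single reduction can work for all tie-breaking rules and all utilities consistent with given rankings. We have also not proved that the two parameterized problems are complete for any class, and we expect them to lie above W[1]. Finally, Lemma 3 relies on each ballot raising only one score. It would be interesting to find a substitute for rules such as Borda or Copeland.

## References

[1] T. M. Chan. A (slightly) faster algorithm for Klee's measure problem. *Computational Geometry*, 43(3), 2010.

[2] J. Chen, X. Huang, I. A. Kanj, and G. Xia. Strong computational lower bounds via parameterized complexity. *Journal of Computer and System Sciences*, 72(8), 2006.

[3] C. Cleveland, B. de Keijzer, and M. Polukarov. The complexity of strategic behavior in primary elections. arXiv:2602.10290, 2026.

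[4] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*, Chapters 13 and 14. Springer, 2015.

[5] O. Dean, Y. Babichenko, and M. Tennenholtz. Paradoxes in sequential voting. arXiv:1807.03979, 2018.

[6] Y. Desmedt and E. Elkind. Equilibria of plurality voting with abstentions. In *ACM Conference on Electronic Commerce*, 2010. arXiv:1001.4939.

[7] E. Elkind. Subgame-perfect Nash equilibria of plurality voting with abstention: a PSPACE-completeness result for restricted ballots. arXiv:2609.24292, 2026.

[8] E. Hemaspaandra, L. A. Hemaspaandra, and J. Rothe. The complexity of online manipulation of sequential elections. arXiv:1202.6655, 2012.

[9] K. Jansen, S. Kratsch, D. Marx, and I. Schlotter. Bin packing with fixed number of bins revisited. *Journal of Computer and System Sciences*, 79(1), 2013.

[10] D. C. McGarvey. A theorem on the construction of voting paradoxes. *Econometrica*, 21(4), 1953.

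[11] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. In *ACM Symposium on Theory of Computing*, 1973.

[12] L. Xia and V. Conitzer. Stackelberg voting games: computational aspects and paradoxes. In *AAAI Conference on Artificial Intelligence*, 2010.
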